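\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathsf L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The buckling load of convex shells in three dimensional nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the external pressure at which a closed hyperelastic shell of positive Gaussian curvature and thickness $h$ buckles, with relative error $O(\sqrt h)$. This proves the classical local buckling formula from three dimensional nonlinear elasticity. No symmetry is assumed, and the prebuckling equilibria are constructed rather than postulated. It follows that the sphere is asymptotically the strongest such shell of given area or volume. We also find the order of the axial buckling load of every convex cylindrical shell, and its exact asymptotics when the cross section has positive curvature. For cross sections whose curvature has quadratic zeros the order is $h^{3/2}$, which closes a gap left by Harutyunyan and Rodrigues. The proofs combine the Korn interpolation inequality with a curvature weighted Korn inequality that has the best constant.
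\end{abstract}

\section{Introduction}
\label{sec:1}
Let $S\subset\R^3$ be a surface with unit normal $n$, and let $\Omega_h=\{x+tn(x) : x\in S,\ |t|<h/2\}$ be the shell of thickness $h$ around it. Under a growing compressive load the shell first contracts with almost no change of shape, and then buckles. Two formulas for the critical load are more than a century old. For a material with Young's modulus $Y$ and Poisson's ratio $\nu$, put
\begin{equation}
\label{1.1}
c_0=\frac{Y}{\sqrt{3(1-\nu^2)}}.
\end{equation}
\textit{A circular cylinder of radius $R$ buckles at the axial stress $c_0h/R$} (Lorenz, Timoshenko), \textit{and a sphere of radius $R$ buckles at the pressure $2c_0h^2/R^2$} (Zoelly \cite{Zoe}). For a general convex shell, the local buckling theory of Rabotnov, Pogorelov, Tovstik and others predicts that short waves appear at the point and in the direction where the membrane stress is largest relative to the curvature \cite{MG,Pog,TS}. These predictions are made within two dimensional shell theories.

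A framework for deriving buckling loads from three dimensional nonlinear elasticity is due to Grabovsky and Truskinovsky \cite{GT}. It presupposes a branch of unbuckled equilibria whose gradients are controlled uniformly in $h$, and it reduces the critical load to a Rayleigh quotient. Grabovsky and Harutyunyan \cite{GH1,GH2} used it to prove the formula for the circular cylinder, where the branch is affine. For the sphere the branch is radial and variables separate, see \cite{Fu}. For cylinders with a convex noncircular cross section, Harutyunyan and Rodrigues \cite{HR} showed the following: \textit{the critical load is of order $h$ if the curvature of the cross section is positive, and lies between $ch^{8/5}$ and $Ch^{3/2}$ if the curvature has finitely many quadratic zeros.} Limit energies of von K\'arm\'an type for shells under pressure are studied in \cite{GR}. For a general closed convex shell, to our knowledge, neither the existence of the branch up to the predicted pressure nor the value of the critical pressure has been proved.

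We settle both questions, and we close the gap for cylinders. The starting point is the Korn interpolation inequality, introduced in \cite{GH1} and proved for shells by Harutyunyan \cite{Har}: \textit{for all $\phi\in H^1(\Omega_h,\R^3)$, with $e(\phi)=\sym\nabla\phi$,}
\begin{equation}
\label{1.2}
\|\nabla\phi\|^2\le C\left(\frac{\|\phi\cdot n\|\,\|e(\phi)\|}{h}+\|\phi\|^2+\|e(\phi)\|^2\right).
\end{equation}
It turns a bound on the displacement into a bound on the rotation. On elliptic shells the result is $h\|\nabla\phi\|^2\le C\|e(\phi)\|^2$ modulo rigid motions, see \cite{Har2,Yao}, which indicates the order of the buckling load. To find its value we prove an estimate with the best constant for the rotation weighted by the curvature, and use (\ref{1.2}) to control the remainders. The simplified gradient, its treatment block by block, and the wavelength $\sqrt h$ of the Ansatz are taken from \cite{Har}. The localization of the Ansatz follows \cite{TS}. Moments across the thickness are a standard device, see \cite{Gri}, and exact three dimensional solutions near approximate ones were constructed for plates by Monneau \cite{Mon}.

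\section{Main Results}
\label{sec:2}
All surfaces are of class $C^\infty$. We let $n$ be the outward normal, $B=\nabla n$ the shape operator and $K=\det B$. For a symmetric tangential tensor $M$ we write $\cof M=(\tr M)I-M$, and we set
$$b(\xi,\xi')=(\cof B)\xi\cdot\xi'.$$
For a unit tangent vector $\xi$, the number $b(\xi,\xi)$ is the normal curvature in the direction orthogonal to $\xi$. Tangential tensors are also regarded as $3\times3$ matrices that annihilate $n$, and fields on $S$ are extended to $\Omega_h$ independently of $t$. We use the product $\ip fg=h^{-1}\int_{\Omega_h}f\cdot g$, its norm $\|\cdot\|$, and $\|f\|_{H^1}=\|f\|+\|\nabla f\|$.

Near $SO(3)$ the stored energy is $W(F)=\hat W(E)$ with $E=\frac12(F^TF-I)$. We assume that $\hat W$ is smooth and that $\hat W(E)=\frac12Q(E)+O(|E|^3)$, where
$$Q(E)=\LL E:E=\frac{Y}{1+\nu}\Big(|E|^2+\frac{\nu}{1-2\nu}(\tr E)^2\Big),\qquad Y>0,\quad -1<\nu<\tfrac12 .$$
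With the stress $\Sigma(F)=\hat W'(E)$ we have $W_F=F\Sigma$ and
\begin{equation}
\label{2.1}
W_{FF}(F)[Z,Z]=\hat W''(E)[\sym F^TZ,\sym F^TZ]+\Sigma(F):Z^TZ .
\end{equation}
The positive constants $c,C,h_0,\eps_0$ depend only on $S$ and $W$.

Let first $S$ be an ovaloid, that is, a closed connected surface with $K>0$. The energy of a Lipschitz deformation $y$ under the external pressure $p\ge0$ is
$$I_p(y)=\frac1h\left(\int_{\Omega_h}W(\nabla y)+p\Vol(y)\right),\qquad \Vol(y)=\frac13\int_{\Omega_h}\cof\nabla y:\nabla(\eta y),\qquad \eta=\frac12+\frac th .$$
Here $\cof\nabla y$ is the $3\times3$ cofactor matrix. By the divergence theorem, $\Vol(y)$ is the volume enclosed by the deformed outer face. The energy is invariant under rigid motions. An \textit{equilibrium} is a critical point of $I_p$. It is \textit{stable} if $I_p''(y)\ge0$, and \textit{unstable} otherwise. Buckles of depth $h$ and wavelength $\sqrt h$ have slopes of order $\sqrt h$, so we call \textit{unbuckled} the deformations in
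$$\cU_\eps=\Big\{y:\ \min_{R\in SO(3)}\|\nabla y-R\|_{L^\infty}\le\eps\sqrt h\Big\},\qquad \eps\ \text{small}.$$
There is exactly one smooth symmetric tangential tensor $N$ on $S$ such that
\begin{equation}
\label{2.2}
\dv N=0,\qquad N:B=1,
\end{equation}
see Section~\ref{sec:4}. Define
\begin{equation}
\label{2.3}
\Lambda=\max_{x\in S,\ |\xi|=1}\frac{N\xi\cdot\xi}{b(\xi,\xi)},\qquad
p_*=\frac{c_0h^2}{\Lambda}=\frac{2Yh^2}{\sqrt{3(1-\nu^2)}}\ \min_S\frac{K}{1+\sqrt{1-4K\det N}} .
\end{equation}
The two expressions agree because the eigenvalues of $N$ relative to $b$ have sum $1/K$ and product $\det N/K$.

\begin{theorem}[The buckling pressure of a convex shell]
\label{th:2.1}
Let $S$ be an ovaloid. There are $h_0,\eps_0,C>0$ such that the following holds for $h<h_0$ and $\sqrt h\le\eps\le\eps_0$.
\begin{itemize}
\item[(i)] For $0\le p\le(1-C\sqrt h)p_*$ there are stable equilibria $y_p\in C^1(\overline\Omega_h,\R^3)$, depending continuously on $p$, with $y_0=\id$ and
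$$\|\nabla y_p-I\|_{L^\infty}\le C\frac ph,\qquad \Big\|\Sigma(\nabla y_p)+\frac phN\Big\|_{L^\infty}\le Cp .$$
\item[(ii)] If $0\le p\le(1-C\eps)p_*$ and $y\in\cU_\eps$ is not a rigid image of $y_p$, then $I_p(y)>I_p(y_p)$ and $y$ is not an equilibrium.
\item[(iii)] If $p\ge(1+C\eps)p_*$, then every equilibrium in $\cU_\eps$ is unstable.
\end{itemize}
In particular, if $\eps=M\sqrt h$ with a fixed large $M$, the supremum of the pressures that admit a stable unbuckled equilibrium is $p_*(1+O(\sqrt h))$.
\end{theorem}

On a surface of revolution let $R_1$ be the radius of curvature of the meridian and $R_2$ the other principal radius. The principal values of $N$ are $R_2/2$ and $R_2-R_2^2/(2R_1)$, so $2\Lambda=\max_S\max(R_2^2,\,2R_1R_2-R_2^2)$. For the sphere this is Zoelly's formula. For the prolate spheroid with semi-axes $a_1>a_2=a_3$ it is the engineering formula $p_*=2c_0h^2/(2a_1^2-a_2^2)$, see \cite{MG}. In general, (\ref{2.3}) and the Gauss--Bonnet theorem give
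$$p_*\le2c_0h^2\min_SK\le\frac{8\pi c_0h^2}{|S|},$$
with equality throughout exactly for spheres. Thus the sphere is the unique maximizer of $p_*$ among ovaloids of given area and, by the isoperimetric inequality, among those of given volume. The theorem concerns a fixed smooth surface. It does not describe the buckled states, nor imperfections that vary on the scale $\sqrt h$.

Let next $S=\Gamma\times(0,L)$, where $\Gamma$ is a closed convex plane curve with arclength $s$ and curvature $\kappa\ge0$, and let $z$ be the axial variable. For small $\sigma$ let $F_\sigma$ be the symmetric matrix near $I$ with $\Sigma(F_\sigma)=-\sigma e_z\otimes e_z$. Then $x\mapsto F_\sigma x$ is the axially compressed equilibrium with free lateral faces. Let $\mathcal V_h\subset H^1(\Omega_h,\R^3)$ be any subspace that contains all fields vanishing at $z=0,L$, and whose elements are parallel to $e_z$ at $z=0,L$. Following \cite{GT,GH2}, the buckling stress is
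$$\sigma(h)=\inf\Big\{\sigma>0:\ \int_{\Omega_h}W_{FF}(F_\sigma)[\nabla\phi,\nabla\phi]<0\ \text{ for some }\phi\in\mathcal V_h\Big\}.$$

\begin{theorem}[The buckling stress of a convex cylinder]
\label{th:2.2}
Define $\ell_h$ by $\ell_h\min_J\int_J\kappa\,ds=h$, where $J$ runs over the arcs of $\Gamma$ of length $\ell_h$. Then for $h<h_0$,
\begin{equation}
\label{2.4}
c\,\frac{h^2}{\ell_h^2}\le\sigma(h)\le C\,\frac{h^2}{\ell_h^2}.
\end{equation}
If $\kappa_0=\min\kappa>0$, then
\begin{equation}
\label{2.5}
\sigma(h)=c_0\kappa_0h\,\big(1+O(h^{1/4})\big).
\end{equation}
\end{theorem}

If the zeros of $\kappa$ have finite order and the largest order is $k$, then $\ell_h$ is of order $h^{1/(k+2)}$ and $\sigma(h)$ is of order $h^{(2k+2)/(k+2)}$. For $k=2$ the upper bound of \cite{HR} is therefore the true order.

\section{The key lemma}
\label{sec:3}
In this section $S$ is either an ovaloid, or a convex cylinder on which all fields are $2L$-periodic in $z$, with integrals taken over one period. In both cases there is no boundary, $K\ge0$ and $b\ge0$. Applied to tangent fields and functions on $S$, the symbol $\nabla$ is the covariant derivative.

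Write $\phi\in H^1(\Omega_h,\R^3)$ as $\phi=u+wn$, with $u$ tangential. Let $[\,\cdot\,]$ be the mean over $t\in(-h/2,h/2)$, and let $\varrho=\frac32(1-4t^2/h^2)$, so that $[\varrho]=1$. Define on $S$
$$v=[u],\qquad \bar w=[\varrho w],\qquad \theta=[\varrho\,\partial_tu]=12h^{-2}[tu].$$
We abbreviate
$$e=e(\phi),\qquad \cE(\phi)=\ip{\LL e}{e}^{1/2},\qquad D=\|e\|+h\|\nabla\phi\|,\qquad \|\theta\|_b^2=\int_Sb(\theta,\theta).$$
The membrane strain of the surface displacement $V=v+\bar wn$ is $\gamma(V)=\sym\nabla v+\bar wB$.

\begin{lemma}
\label{lem:3.1}
For $h<h_0$ and all $\phi\in H^1(\Omega_h,\R^3)$,
\begin{align}
\label{3.1}
\|\nabla\phi\|^2&\le C\Big(\frac{\|\bar w\|\,\|e\|}{h}+\|\bar w\|(\|\nabla v\|+D)+\|\nabla v\|^2+\|Bv\|^2+D^2\Big),\\
\label{3.2}
\sqrt{c_0h}\,\|\theta\|_b&\le\cE(\phi)+Ch\|\nabla\phi\|+C\sqrt h\,(\|e\|+\|Bv\|).
\end{align}
\end{lemma}

Estimate (\ref{3.1}) is the form of (\ref{1.2}) that we need. We include its proof because \cite{Har} uses principal coordinates, which need not exist near umbilic points. The new estimate is (\ref{3.2}).

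\begin{proof}
We may assume that $\phi$ is smooth. The volume element of $\Omega_h$ is $(1+O(h))\,dt\,dA$, and the errors caused by replacing it with $dt\,dA$ are of the size allowed below.

\medskip\noindent\textbf{Step 1. The blocks of the gradient.} The simplified gradient $H=\nabla\phi\,(I+tB)$ satisfies $|H-\nabla\phi|\le Ch|\nabla\phi|$, hence $\|\sym H\|\le CD$. In the splitting into tangential and normal parts,
\begin{equation}
\label{3.3}
H=\begin{bmatrix}\nabla u+wB&\partial_tu\\ (\nabla w-Bu)^T&\partial_tw\end{bmatrix}.
\end{equation}
Let $\hat e=\sym\nabla u+wB$ be the tangential block of $\sym H$. As $\partial_tw=en\cdot n$, the Poincar\'e inequality in $t$ gives
\begin{equation}
\label{3.4}
\big\|[\hat e]-\gamma(V)\big\|+h\big\|12h^{-2}[t\hat e]-\sym\nabla\theta\big\|\le Ch\|e\|,\qquad \|\phi-V\|\le Ch\|\nabla\phi\| .
\end{equation}
Averaging also the off-diagonal block of $\sym H$ with the weight $\varrho$, we obtain
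\begin{equation}
\label{3.5}
\|\gamma(V)\|+\|\theta+\nabla\bar w-Bv\|\le CD .
\end{equation}
Cover $S$ by discs of radius $h$ with bounded overlap. We call the parts of $\Omega_h$ above them cells. After dilation by $1/h$ the cells are uniformly Lipschitz, so Korn's first inequality on each of them gives $\|\nabla\phi-[\nabla\phi]\|\le C\|e\|$. Together with (\ref{3.3}) this yields
\begin{equation}
\label{3.6}
\big\|\nabla\phi-(\theta\otimes n-n\otimes\theta+\skw\nabla v)\big\|\le CD .
\end{equation}

\noindent\textbf{Step 2. Proof of (\ref{3.1}).} By (\ref{3.6}), the tangential block of $\nabla\phi$ has norm at most $C(\|\nabla v\|+D)$. Only this block enters the tangential block of $H-\nabla\phi$. Thus $\|\hat e\|\le\|e\|+Ch(\|\nabla v\|+D)$, and (\ref{3.4}) gives
\begin{equation}
\label{3.7}
\|\sym\nabla\theta\|\le C\big(h^{-1}\|e\|+\|\nabla v\|+D\big).
\end{equation}
Integration by parts shows that
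$$\int_S|\theta|^2=\int_S\bar w\,\dv\theta+\int_S\theta\cdot Bv+\int_S\theta\cdot(\theta+\nabla\bar w-Bv).$$
Now (\ref{3.1}) follows from (\ref{3.5}), (\ref{3.6}) and (\ref{3.7}).

\medskip\noindent\textbf{Step 3. A lower bound for the energy.} The minimum of $Q$ over the symmetric matrices with tangential block $M$, and the dual quadratic form, are
$$Q_2(M)=\frac{Y}{1-\nu^2}\big((\tr M)^2-2(1-\nu)\det M\big),\qquad Q_2^*(M)=\frac1Y\big((\tr M)^2-2(1+\nu)\det M\big).$$
The functions $1$ and $t$ are orthogonal, so $[Q_2(\hat e)]\ge Q_2([\hat e])+\frac{h^2}{12}Q_2(12h^{-2}[t\hat e])$. By (\ref{3.4}),
$$\int_SQ_2(\gamma(V))+\frac{h^2}{12}\int_SQ_2(\sym\nabla\theta)\le\big(\cE(\phi)+Ch\|\nabla\phi\|\big)^2 .$$
For every tangent field $\theta$ we have $\det\sym\nabla\theta\le\det\nabla\theta$ and Bochner's identity $2\int_S\det\nabla\theta=\int_SK|\theta|^2$. Since $\|\theta\|\le C\|\nabla\phi\|$, it follows that
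\begin{equation}
\label{3.8}
\int_SQ_2(\gamma(V))+\frac{c_0^2h^2}{4Y}\int_S(\dv\theta)^2\le\big(\cE(\phi)+Ch\|\nabla\phi\|\big)^2 .
\end{equation}

\noindent\textbf{Step 4. Proof of (\ref{3.2}).} Solve $\Delta f=\dv\theta$ on $S$. We use $f$ as an Airy stress function. The Ricci identity gives $\dv\cof\nabla^2f=-K\nabla f$, and the Codazzi equations give $\dv\cof B=0$. As $(\cof B)B=KI$, we obtain
\begin{equation}
\label{3.9}
\int_S\cof\nabla^2f:\gamma(V)=\int_SK\nabla f\cdot v-\int_Sb(\nabla f,\nabla\bar w)=\int_Sb(\nabla f,\vartheta),\qquad \vartheta=Bv-\nabla\bar w .
\end{equation}
Bochner's identity for $\nabla f$ and $K\ge0$ give $\int_SQ_2^*(\cof\nabla^2f)\le Y^{-1}\int_S(\dv\theta)^2$. Therefore, by Young's inequality and (\ref{3.8}),
\begin{equation}
\label{3.10}
c_0h\int_Sb(\nabla f,\vartheta)\le\int_SQ_2(\gamma(V))+\frac{c_0^2h^2}{4}\int_SQ_2^*(\cof\nabla^2f)\le\big(\cE(\phi)+Ch\|\nabla\phi\|\big)^2 .
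\end{equation}
The field $\nabla f$ is the gradient closest to $\theta$ in $L^2(S)$. Comparing it with $-\nabla\bar w$ and using (\ref{3.5}), we find
$$\|\theta-\nabla f\|+\|\theta-\vartheta\|\le C(D+\|Bv\|).$$
Finally $\|\frac12(\nabla f+\vartheta)\|_b^2=\int_Sb(\nabla f,\vartheta)+\|\frac12(\nabla f-\vartheta)\|_b^2$. Since $\|\cdot\|_b$ is a seminorm, (\ref{3.10}) implies (\ref{3.2}).
\end{proof}

\section{Proof of the main results}
\label{sec:4}

\begin{proof}[Proof of Theorem~\ref{th:2.1}]
Put $p=qh^2$ and $q_*=c_0/\Lambda$. The first variation of the enclosed volume is $\int_{\Omega_h}\cof\nabla y:\nabla(\eta\psi)$, so
\begin{equation}
\label{4.1}
I_p'(y)\psi=\ip{\nabla y\,\Sigma(\nabla y)+qh^2\eta\cof\nabla y}{\nabla\psi}+qh\ip{(\cof\nabla y)n}{\psi}.
\end{equation}
A \textit{rigid field} is a map $x\mapsto Ax+k$ with $A$ skew and $k\in\R^3$. Let $X\subset H^1(\Omega_h,\R^3)$ be the $L^2$-orthogonal complement of the rigid fields. Given $y\in\cU_\eps$, replace it with its rigid image closest to $\id$ in $L^2$. That distance is $O(\eps\sqrt h)$, and we obtain
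\begin{equation}
\label{4.2}
y-\id\in X,\qquad\|\nabla y-I\|_{L^\infty}\le C\eps\sqrt h .
\end{equation}

\noindent\textbf{The membrane equations.} We use two classical facts on ovaloids, see \cite{Nir} and \cite[Chapters 8, 9]{HH}.
\begin{itemize}
\item[(M1)] The operator $\gamma$ maps the smooth fields $V=v+\bar wn$ onto the smooth symmetric tangential tensors, and its kernel consists of the rigid fields. If $V$ is orthogonal to the kernel in $L^2(S)$, then $\|v\|_{H^{j+1}(S)}+\|\bar w\|_{H^j(S)}\le C_j\|\gamma(V)\|_{H^j(S)}$ for all $j\ge0$.
\item[(M2)] If $g\colon S\to\R^3$ is smooth and orthogonal to the rigid fields, there is a unique smooth symmetric tangential tensor $N_g$ with $\int_SN_g:\gamma(V)=\int_Sg\cdot V$ for all $V$. The linear map $g\mapsto N_g$ is continuous in $C^\infty$.
\end{itemize}
Indeed, since $B$ is definite, the operator $v\mapsto\sym\nabla v$ modulo multiples of $B$ is elliptic. It is homotopic to the conformal Killing operator, so its index is $6$. Its kernel has dimension $6$ by the infinitesimal rigidity of ovaloids. Hence it is onto, which gives (M1), and (M2) is the dual statement. The tensor in (\ref{2.2}) is $N=N_n$.

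\medskip\noindent\textbf{The second variation.} Let $\phi\in X$, with the notation of Section~\ref{sec:3}. By (\ref{3.4}), the projection of $V$ onto the rigid fields is $O(D+h\|\phi\|)$. Hence (M1), (\ref{3.4}) and (\ref{3.5}) give the Poincar\'e type estimate $\|\phi\|+\|\nabla v\|\le CD$. Then (\ref{3.1}) gives $\|\nabla\phi\|^2\le CD^2/h$. So $D\le C\|e\|$ for small $h$, and
\begin{equation}
\label{4.3}
\|\phi\|+\|\nabla v\|+\sqrt h\,\|\nabla\phi\|\le C\|e(\phi)\|,\qquad\phi\in X .
\end{equation}
By (\ref{3.6}) and (\ref{4.3}), $\ip N{\nabla\phi^T\nabla\phi}=\int_SN\theta\cdot\theta+O(h^{-1/2}\|e\|^2)$. As $N\le\Lambda b$, estimate (\ref{3.2}) yields
\begin{equation}
\label{4.4}
q_*h\ip N{\nabla\phi^T\nabla\phi}\le(1+C\sqrt h)\,\cE(\phi)^2,\qquad\phi\in X .
\end{equation}
Next let $\|\nabla y-I\|_{L^\infty}\le C\eps\sqrt h$. By (\ref{4.1}), the pressure contributes $O(qh^2\|\nabla\phi\|^2+qh\|\nabla\phi\|\|\phi\|)$ to the second variation. So (\ref{2.1}) and $\sqrt h\le\eps$ give, for all $q\ge0$ and $\phi\in H^1$,
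\begin{equation}
\label{4.5}
\big|I_p''(y)[\phi,\phi]-\cE(\phi)^2-\ip{\Sigma(\nabla y)}{\nabla\phi^T\nabla\phi}\big|\le C(1+q)\eps\big(\|e(\phi)\|^2+h\|\nabla\phi\|^2+\|\phi\|^2\big).
\end{equation}

\noindent\textbf{An approximate branch.} Let $0\le q\le q_*$. Denote by $\cS$ the class of fields on $\Omega_h$ which, as functions of $(x,t/h)\in S\times[-\frac12,\frac12]$, are bounded in every $C^j$ uniformly in $h$ and $q$. Denote by $\cR$ the class of functionals
\begin{equation}
\label{4.6}
\Phi(\psi)=\ip G{\nabla\psi}+\ip g\psi
\end{equation}
with $G,g\in\cS$.

\begin{lemma}
\label{lem:4.1}
Let $\Phi\in\cR$ satisfy $|\Phi(r)|\le Ch\|r\|$ for all rigid fields $r$. Then there is $U\in X$, depending linearly on $(G,g)$, with $U,\nabla U\in\cS$ and $\Phi-\ip{\LL e(U)}{e(\cdot)}\in h\cR$. For $\Phi=\ip n\cdot$ the resulting field $U_1$ satisfies $\LL e(U_1)-N\in h\cS$.
\end{lemma}

\begin{proof}
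Let $\nabla_S$ be the tangential derivative of $\R^3$-valued maps, and put $\Phi_S(V)=\int_S([G]:\nabla_SV+[g]\cdot V)$ for $V\colon S\to\R^3$. We first show that
\begin{equation}
\label{4.7}
Gn=0\ \text{ and }\ \Phi_S=0\quad\Longrightarrow\quad\Phi\in h\cR .
\end{equation}
Modulo $h\cR$ we have $\Phi(\psi)=\int_S[G:\nabla_S\psi+g\cdot\psi]$. Integration by parts on $S$ turns this into $\int_S[g_1\cdot\psi]$ with $g_1\in\cS$ and $[g_1]=0$. Then $g_1=h\,\partial_tg_2$, where $g_2\in\cS$ vanishes on both faces. Integration by parts in $t$ proves (\ref{4.7}).

Now let $\Phi$ be as in the statement. The map $d\mapsto(\LL\sym(d\otimes n))n$ is invertible. Choose $d\in\cS$ that is mapped to $Gn$, and put $U'=\int_0^td\,dt$. Then $\nabla U'-d\otimes n\in h\cS$. Subtracting the symmetric field $\LL\sym(d\otimes n)$ from $G$ does not change $\Phi$ on rigid fields. It therefore suffices to treat the case $Gn=0$ and to add $U'$ to the result.

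In that case $\Phi_S(r)=\Phi(r)+O(h\|r\|)=O(h\|r\|)$ for rigid $r$. After subtracting from $g$ a rigid field of size $O(h)$, we may assume that $\Phi_S$ vanishes on rigid fields. By (M2), $\Phi_S(V)=\int_SN':\gamma(V)$ for some $N'\in\cS$ independent of $t$. Then $\Phi-\ip{N'}{e(\cdot)}\in h\cR$ by (\ref{4.7}). By (M1), choose $V$ such that $\gamma(V)$ is the tangential block of $\LL^{-1}N'$. Choose $d'\colon S\to\R^3$ such that $\sym(\nabla_SV+d'\otimes n)=\LL^{-1}N'$. The field $U=V+td'$ satisfies $\LL e(U)-N'\in h\cS$. Subtracting a bounded rigid field puts the result in $X$. For $\Phi=\ip n\cdot$ we have $N'=N$.
\end{proof}

We construct $y^{(0)}=\id,y^{(1)},\dots$ such that
$$y^{(j)}-\id\in X\cap qh\cS,\qquad\nabla y^{(j)}-I\in qh\cS,\qquad I_p'(y^{(j)})=qh^{j+1}\Phi_j,\quad\Phi_j\in\cR .$$
For $j=0$ this holds by (\ref{4.1}), with $\Phi_0-\ip n\cdot\in h\cR$. By invariance under rigid motions, $\Phi_j(Ay^{(j)}+k)=0$ for skew $A$. Hence $\Phi_j$ satisfies the hypothesis of Lemma~\ref{lem:4.1}. With the field $U$ from that lemma, and $U=U_1$ if $j=0$, put $y^{(j+1)}=y^{(j)}-qh^{j+1}U$. On the segment between $y^{(j)}$ and $y^{(j+1)}$ we have $W_{FF}-\LL\sym\in h\cS$, and the pressure terms in (\ref{4.1}) carry a factor $h$. So $I_p'(y^{(j+1)})\in qh^{j+2}\cR$, which completes the induction. The deformation $y^a=y^{(4)}$ depends smoothly on $q$, and
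\begin{equation}
\label{4.8}
\nabla y^a-I\in qh\cS,\qquad\Sigma(\nabla y^a)+qhN\in qh^2\cS,\qquad I_p'(y^a)\in qh^5\cR .
\end{equation}

\noindent\textbf{Proof of (i).} Apply (\ref{4.5}) with $\eps=\sqrt h$, together with (\ref{4.3}), (\ref{4.4}) and (\ref{4.8}). There is $C_1$ such that, whenever $\|\nabla y-\nabla y^a\|_{L^\infty}\le h^2$,
\begin{equation}
\label{4.9}
I_p''(y)[\phi,\phi]\ge\big(1-q/q_*-C_1\sqrt h\big)\cE(\phi)^2,\qquad\phi\in X .
\end{equation}
Assume that $q/q_*\le1-(C_1+1)\sqrt h$. By (\ref{4.3}), the right side is then at least $ch^{3/2}\|\phi\|_{H^1}^2$.

Put $\|f\|_*=\|f\|+h\|\nabla f\|+h^2\|\nabla^2f\|$. The Sobolev inequalities on the dilated cells give
\begin{equation}
\label{4.10}
\|f\|_{L^\infty}\le Ch^{-1}\|f\|_*,\qquad\|f_1f_2\|_*\le Ch^{-1}\|f_1\|_*\|f_2\|_* .
\end{equation}
Let $\Phi$ have the form (\ref{4.6}) with $\|G\|_*+\|g\|_*\le1$. By the Lax--Milgram theorem there is a unique $\phi=\mathcal G\Phi\in X$ with $I_p''(y^a)[\phi,\cdot]=\Phi$ on $X$, and $\|\phi\|_{H^1}\le Ch^{-3/2}$. The equation holds on all of $H^1$ once a rigid field of size $O(h^{-3/2})$ is added to $g$. After dilation by $1/h$, it is a traction problem whose coefficients differ from those of the Lam\'e system by $O(h)$ in every $C^j$. The local $H^3$ estimates up to the boundary for this problem, summed over the cells, give
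$$\|\nabla\mathcal G\Phi\|_*\le Ch^{-3/2}.$$
By (\ref{4.1}), the remainder $\mathcal N(\phi)=I_p'(y^a+\phi)-I_p'(y^a)-I_p''(y^a)[\phi,\cdot]$ has the form (\ref{4.6}). Its fields $G,g$ are smooth functions of $(x,t/h,\nabla\phi)$, uniformly in $h$ and $q$, and vanish to second order at $\nabla\phi=0$. By (\ref{4.10}), they depend on $\nabla\phi$ with Lipschitz constant $C\rho/h$ for the norm $\|\cdot\|_*$ on any ball $\|\nabla\phi\|_*\le\rho\le ch$. Consequently the map
$$\phi\mapsto-\mathcal G\big(I_p'(y^a)+\mathcal N(\phi)\big)$$
sends the ball of radius $\rho=Cqh^{7/2}$ in $X\cap H^3$ into itself, and is a contraction there with constant $O(h)$. Its fixed point $\phi$ depends continuously on $q$, and $\|\nabla\phi\|_{L^\infty}\le Cqh^{5/2}$. By (\ref{4.8}), $y_p=y^a+\phi$ satisfies the bounds in (i).

By construction $I_p'(y_p)$ vanishes on $X$. By invariance it also vanishes on the fields $Ay_p+k$ with $A$ skew. These form a complement of $X$, because $y_p$ is close to $\id$. So $y_p$ is an equilibrium. Its rigid images are equilibria too, so the same fields lie in the kernel of $I_p''(y_p)$. Stability now follows from (\ref{4.9}).

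\medskip\noindent\textbf{Proof of (ii).} Normalize $y$ as in (\ref{4.2}). Then $\phi=y-y_p$ is a nonzero element of $X$ with $|\nabla\phi|\le C\eps\sqrt h$. For $0\le\tau\le1$ let $\Sigma_\tau=\Sigma(\nabla y_p+\tau\nabla\phi)$. We have $|\Sigma_\tau-\Sigma_0|\le C(|e(\phi)|+\eps\sqrt h|\nabla\phi|)$. By (\ref{4.3}),
$$|\ip{\Sigma_\tau-\Sigma_0}{\nabla\phi^T\nabla\phi}|\le C\|e(\phi)\|\,\|\nabla\phi\|_{L^\infty}\|\nabla\phi\|\le C\eps\,\cE(\phi)^2 .$$
Hence (\ref{4.4}), (\ref{4.5}) and (i) give $I_p''(y_p+\tau\phi)[\phi,\phi]\ge(1-q/q_*-C\eps)\cE(\phi)^2$. This is positive if the constant in (ii) is large. So $\tau\mapsto I_p(y_p+\tau\phi)$ is strictly convex on $[0,1]$ and has zero derivative at $\tau=0$. Both assertions follow.

\medskip\noindent\textbf{The stress in an unbuckled equilibrium.} Now let $q\ge q_*$, and let $y$ be any equilibrium satisfying (\ref{4.2}). Put $\Sigma=\Sigma(\nabla y)$ and $\Xi=\Sigma+qhN$. We claim that
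\begin{equation}
\label{4.11}
\|\Xi\|\le Cq\eps h,\qquad|\ip\Xi{e(\psi)}|\le Cq\eps h^{3/2}\|\psi\|_{H^1}\quad\text{for all }\psi\in H^1 .
\end{equation}
Let $m=\|e(y-\id)\|$. Since $|\Sigma-\LL e(y-\id)|\le C|\nabla y-I|^2$, estimates (\ref{4.2}) and (\ref{4.3}) give $\|\Sigma-\LL e(y-\id)\|\le C\eps m$. Thus $\|\Sigma\|\le Cm$, and $\psi_0=y-\id+qhU_1\in X$ satisfies
$$\|\Xi-\LL e(\psi_0)\|\le C\eps(m+qh).$$
By Lemma~\ref{lem:4.1}, $\ip n\cdot-\ip N{e(\cdot)}\in h\cR$. So the vanishing of (\ref{4.1}) implies
$$|\ip\Xi{e(\psi)}|\le C\eps\sqrt h\,(m+qh)\|\psi\|_{H^1}.$$
Taking $\psi=\psi_0$ and using (\ref{4.3}), we get $\|e(\psi_0)\|\le C\eps(m+qh)$. But $m\le\|e(\psi_0)\|+Cqh$, so $m\le Cqh$ if $\eps_0$ is small. This proves (\ref{4.11}).

\medskip\noindent\textbf{The Ansatz.} We have no pointwise control of $\Xi$. We therefore use a complex wave and add the second variations of its real and imaginary parts, so that the stress is tested against a field that does not oscillate. Accordingly, a quadratic form of a complex argument means the sum of its values on the real and imaginary parts. Pointwise, this sum is unchanged by a unimodular factor.

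Let the maximum in (\ref{2.3}) be attained at $(x_0,\xi_0)$. Fix a smooth real function $\chi$ near $x_0$ whose gradient $\xi=\nabla\chi$ is parallel to $\xi_0$ at $x_0$, with $|\xi(x_0)|^2=2Yb(\xi_0,\xi_0)/c_0$. Near $x_0$ let $\hat\xi=\xi/|\xi|$, let $\hat\xi^\perp$ be an orthogonal unit tangent field, and put $\beta=b(\hat\xi,\hat\xi)=B\hat\xi^\perp\cdot\hat\xi^\perp$. There is a smooth tangent field $d$ with
$$B-\sym(d\otimes\xi)=\beta\,(\hat\xi^\perp\otimes\hat\xi^\perp-\nu\,\hat\xi\otimes\hat\xi).$$
The value of $Q_2$ on this tensor is $Y\beta^2$. Take a smooth real function $a$, supported in the disc of radius $h^{1/4}$ about $x_0$, with $\int_Sa^2=1$ and $|\nabla^ja|\le C_jh^{-(1+j)/4}$. With $\omega=\exp(i\chi/\sqrt h)$ define
\begin{equation}
\label{4.12}
\begin{cases}
V=\omega a\,(n+i\sqrt h\,d),\\
\Theta=(\nabla_SV)^Tn=\omega\,\big(ih^{-1/2}a\xi+\nabla a-i\sqrt h\,aBd\big),\\
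\phi=V-t\Theta-\dfrac{\nu}{1-\nu}\Big(t\tr\gamma(V)-\dfrac{t^2}2\dv\Theta\Big)n .
\end{cases}
\end{equation}
Each tangential derivative costs at most a factor $h^{-1/2}$. So $\|\phi\|+\sqrt h\|\nabla\phi\|\le C$. By (\ref{3.3}), up to an error of norm $O(\sqrt h)$, the strain $e(\phi)$ is the matrix that minimizes $Q$ among those with tangential block $\gamma(V)-t\sym\nabla\Theta$. Moreover,
$$\bar\omega\,\gamma(V)=a\big(B-\sym(d\otimes\xi)\big)+iM_1,\qquad \bar\omega\,h\nabla\Theta=-a\,\xi\otimes\xi+M_2+iM_3,$$
where the $M_j$ are real, $\|M_1\|+\|M_3\|\le Ch^{1/4}$ and $\|M_2\|\le C\sqrt h$. The imaginary parts enter only quadratically, hence
$$\cE(\phi)^2=\int_Sa^2\Big(Y\beta^2+\frac{c_0^2}{4Y}|\xi|^4\Big)+O(\sqrt h).$$
The smooth function $Y\beta^2+\frac{c_0^2}{4Y}|\xi|^4-q_*N\xi\cdot\xi$ is at least $c_0b(\xi,\xi)-q_*N\xi\cdot\xi\ge0$, and it vanishes at $x_0$. It is therefore $O(\sqrt h)$ on the support of $a$. We conclude that
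\begin{equation}
\label{4.13}
\cE(\phi)^2=q_*\mu+O(\sqrt h),\qquad\text{where}\quad\mu=\int_Sa^2N\xi\cdot\xi\ge c .
\end{equation}
Finally, (\ref{3.3}) gives $\nabla\phi=n\otimes\Theta-\Theta\otimes n+O(h^{-1/4})$ pointwise, while $|\Theta|\le Ch^{-3/4}$. Hence
\begin{equation}
\label{4.14}
h\,\mathrm{Re}\big(\nabla\bar\phi^T\nabla\phi\big)=T+T',\qquad T=a^2\big(\xi\otimes\xi+|\xi|^2n\otimes n\big),\qquad|T'|\le C,
\end{equation}
and $T'$ is supported above a set of area $O(\sqrt h)$.

\medskip\noindent\textbf{Proof of (iii).} We show that $T$ is nearly a strain. By (M1) there is $V'$ with $\gamma(V')=a^2\xi\otimes\xi$ and $\|V'\|_{H^j(S)}\le Ch^{-(1+j)/4}$ for $j\le2$. The field
$$\psi=V'-t(\nabla_SV')^Tn+ta^2|\xi|^2n$$
satisfies $\|e(\psi)-T\|\le Ch^{1/4}$ and $\|\psi\|_{H^1}\le Ch^{-1/2}$. So (\ref{4.11}) gives $|\ip\Xi{T+T'}|\le Cq\eps h$. Also $\ip N{T+T'}=\mu+O(\sqrt h)$. Adding (\ref{4.5}) for the real and imaginary parts of $\phi$, and using (\ref{4.13}) and (\ref{4.14}), we obtain
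$$I_p''(y)[\mathrm{Re}\,\phi,\mathrm{Re}\,\phi]+I_p''(y)[\mathrm{Im}\,\phi,\mathrm{Im}\,\phi]\le(q_*-q)\mu+Cq\eps .$$
If $\eps_0$ is small and the constant in (iii) is large, the right side is negative for every $q$ in the stated range. So $y$ is unstable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2.2}]
Here $B=\kappa\,e_s\otimes e_s$ and $b(\xi,\xi)=\kappa\xi_z^2$, where the subscripts $s,z$ denote components. As $\kappa$ is bounded, $\ell_h\ge c\sqrt h$. Let $\mathcal J_\sigma(\phi)=h^{-1}\int_{\Omega_h}W_{FF}(F_\sigma)[\nabla\phi,\nabla\phi]$. Since $|F_\sigma-I|\le C\sigma$, formula (\ref{2.1}) gives
\begin{equation}
\label{4.15}
\big|\mathcal J_\sigma(\phi)-\cE(\phi)^2+\sigma\|\partial_z\phi\|^2\big|\le C\big(\sigma\|\nabla\phi\|\,\|e(\phi)\|+\sigma^2\|\nabla\phi\|^2\big).
\end{equation}

\noindent\textbf{The lower bounds.} Let $\phi\in\mathcal V_h$. Extend $\phi_z$ evenly and the other components oddly across $z=0,L$. The result is a $2L$-periodic $H^1$ field, and the reflection preserves $Q(e(\phi))$, $|\nabla\phi|$ and $|\partial_z\phi|$. So Section~\ref{sec:3} applies, and $v_s=\bar w=0$ at $z=0$. The Poincar\'e inequality in $z$ and the axial component of (\ref{3.5}) give
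$$\|\bar w\|\le C\|\nabla\phi\|,\qquad\|\sqrt\kappa\,\bar w\|\le C(\|\theta\|_b+D),\qquad\|Bv\|\le C\|\partial_zv_s\| .$$
With $\gamma=\gamma(V)$, periodicity gives
$$\int_S\big(|\partial_zv_s|^2+|\partial_sv_z|^2\big)=\int_S\big(4\gamma_{sz}^2-2(\gamma_{ss}-\kappa\bar w)\gamma_{zz}\big)\le CD(D+\|\theta\|_b).$$
Inserting this into (\ref{3.2}), we get $\|\theta\|_b\le Ch^{-1/2}D+C(D\|\theta\|_b)^{1/2}$. It follows that
\begin{equation}
\label{4.16}
\|\theta\|_b+\|\sqrt\kappa\,\bar w\|+\|\nabla v\|\le Ch^{-1/2}D,\qquad\|Bv\|+\|\skw\nabla v\|\le Ch^{-1/4}D .
\end{equation}
Now (\ref{3.1}) gives $\|\nabla\phi\|\le C(h^{-1}\|e\|+h^{-1/2}D)$. Hence $h\|\nabla\phi\|\le D\le C\|e\|$ for small $h$. By (\ref{3.6}),
\begin{equation}
\label{4.17}
\|\partial_z\phi\|\le\|\theta_z\|+Ch^{-1/4}\|e\| .
\end{equation}
Korn's inequality on the flat torus and (\ref{3.7}) give $h\|\nabla\theta\|\le C\|e\|$.

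Every arc $J$ of length $\ell_h$ satisfies $\int_J\kappa\ge h/\ell_h$. So for $f\in H^1(J)$,
$$\int_Jf^2\le2\ell_h^2\int_Jf'^2+2\ell_h\min_Jf^2\le\frac{2\ell_h^2}{h^2}\int_J\big(h^2f'^2+h\kappa f^2\big).$$
Apply this to $\theta_z(\cdot,z)$, sum over a cover of $\Gamma$ with bounded overlap, and integrate in $z$. With (\ref{4.16}) and (\ref{4.17}) we obtain $\|\partial_z\phi\|^2\le C\ell_h^2h^{-2}\|e\|^2$. If $\sigma\le\delta h^2/\ell_h^2$ with $\delta\le1$, then $\sigma\|\nabla\phi\|\le C\delta\|e\|$, and (\ref{4.15}) gives $\mathcal J_\sigma(\phi)\ge(1-C\delta)\cE(\phi)^2$. A small $\delta$ gives the lower bound in (\ref{2.4}).

If $\kappa_0>0$, then $\|\bar w\|\le Ch^{-1/2}\|e\|$ by (\ref{4.16}), and (\ref{3.1}) gives $\|\nabla\phi\|\le Ch^{-3/4}\|e\|$. Then (\ref{3.2}), (\ref{4.16}) and (\ref{4.17}) yield
$$c_0\kappa_0h\,\|\partial_z\phi\|^2\le(1+Ch^{1/4})\cE(\phi)^2 .$$
For $\sigma\le c_0\kappa_0h$ the right side of (\ref{4.15}) is at most $Ch^{1/4}\cE(\phi)^2$. This proves the lower bound in (\ref{2.5}).

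\medskip\noindent\textbf{The upper bounds.} If $\kappa_0>0$, use the Ansatz (\ref{4.12}) with $N=e_z\otimes e_z$, $q_*=c_0\kappa_0$ and $\xi_0=e_z$, at a point $x_0$ where $\kappa=\kappa_0$ and $z=L/2$. The proof of (\ref{4.13}) and (\ref{4.14}) is local. It uses only that $q_*N\le c_0b$, with equality and $b(\xi_0,\xi_0)>0$ at $(x_0,\xi_0)$. So for $\sigma=qh$ with $q\le2q_*$, estimate (\ref{4.15}) gives
$$\mathcal J_\sigma(\mathrm{Re}\,\phi)+\mathcal J_\sigma(\mathrm{Im}\,\phi)=(q_*-q)\mu+O(\sqrt h).$$
This completes the proof of (\ref{2.5}).

In the general case choose an arc $J$ of length $\ell_h$ with $\int_J\kappa=h/\ell_h\le C\sqrt h$. Take Cartesian coordinates $(x_1,x_2)$ with origin at its midpoint and with the $x_1$-axis tangent to it. The part of $\Omega_h$ above $J$ lies in $\{|x_2|\le2h\}$, and over $\{|x_1|\le\ell_h/4\}$ its thickness in the direction $x_2$ is comparable to $h$. Let $\zeta(x_1,z)$ be a fixed bump function rescaled to the disc of radius $c\ell_h$ about $(0,L/2)$, with $c$ small. Define
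$$\phi=(-x_2\partial_1\zeta,\ \zeta,\ -x_2\partial_z\zeta)$$
on this part of the shell, and $\phi=0$ elsewhere. Then $\phi\in\mathcal V_h$ and $|e(\phi)|\le Ch|\nabla^2\zeta|$. Therefore $\|e(\phi)\|\le Ch\ell_h^{-1}\|\partial_z\phi\|$ and $\|\nabla\phi\|\le C\|\partial_z\phi\|$. By (\ref{4.15}),
$$\mathcal J_\sigma(\phi)\le\big(Ch^2\ell_h^{-2}+C\sigma^2-\sigma\big)\|\partial_z\phi\|^2 .$$
This is negative for $\sigma=2Ch^2/\ell_h^2$ and small $h$, which proves the upper bound in (\ref{2.4}).
\end{proof}

\end{document}
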